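# A short proof of Panyushev's theorem on invariants of the derived group of a maximal unipotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U'$ be the derived group of a maximal unipotent subgroup $U$ of a simply connected semisimple group $G$ of rank $r$. Panyushev proved that $k[G/U]^{U'}$ is a polynomial algebra on $2r$ explicit generators, and described the $U'$-fixed vectors in every simple $G$-module. We give a short proof of both statements. The big cell shows that the invariants are spanned by Laurent monomials in the proposed generators. Evaluation at one point of $G$ for each simple root then excludes negative exponents. The proof of polynomiality works in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field, of characteristic zero until Section 4. Let $G$ be a connected, simply connected semisimple group of rank $r$. Fix opposite Borel subgroups $TU$ and $TU^-$, and put $U'=(U,U)$. Write $\alpha_i$, $s_i$ and $\varpi_i$ for the simple roots, simple reflections and fundamental weights. Let $V(\lambda)$ be the simple module of highest weight $\lambda$. It is classical that $k[G/U]$ contains each $V(\lambda)$ exactly once.

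The main theorem of Panyushev's paper [P], on which its later applications rest, has two parts.

**Theorem A** ([P, Theorem 1.8]). *Let $f_i,\tilde f_i\in V(\varpi_i)\subset k[G/U]$ be nonzero vectors of weights $\varpi_i$ and $\varpi_i-\alpha_i$. Then $k[G/U]^{U'}$ is freely generated by $f_1,\tilde f_1,\dots,f_r,\tilde f_r$.*

**Theorem B** ([P, Theorem 1.6]). *Let $\lambda=\sum d_i\varpi_i$ be dominant. The weights of $V(\lambda)^{U'}$ are*
$$\lambda-\sum_i m_i\alpha_i\qquad(0\le m_i\le d_i),$$
*each with multiplicity one, so $\dim V(\lambda)^{U'}=\prod_i(d_i+1)$. The $U/U'$-module $V(\lambda)^{U'}$ is cyclic. Up to a scalar, it has exactly one cyclic vector that is a $T$-eigenvector.*

### Previous proofs

Panyushev proves Theorem B first. He applies monomials in the raising operators to a $U'$-fixed weight vector and studies the poset of those that do not kill it. This gives multiplicity one and an upper bound for the set of weights. Products in $k[G/U]$ show that the bound is attained. Theorem A then follows with an estimate of Krull dimension.

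Gorfinkel [Go] computed the extended weight semigroup of the spherical space $G/TU'$, which amounts to Theorem A. Avdeev and Gorfinkel [AG] generalised her technique to all connected solvable spherical subgroups. They show that the semigroup is free using divisors and homogeneous line bundles, compute its rank, and exhibit that many indecomposable elements. See [Av, PvP] for more general spherical subgroups.

One can also deduce Theorem B from the presentation of $V(\lambda)^*$ by generators and relations [H1, §21.4], by taking coinvariants and dualising. That deduction is short, but it moves the work into the presentation theorem.

### What is new

The theorems and the generators are Panyushev's. The contribution here is a direct proof of Theorem A, based on the following observation:

> For each $i$ there is a point at which $f_i$ vanishes and the other $2r-1$ generators do not.

Theorem B is then read off from a monomial basis. The table shows what this replaces.

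| To prove | [P] | [AG] | Here |
|---|---|---|---|
| Multiplicity one | Posets of raising monomials | Sphericity and the Vinberg–Kimelfeld criterion | Laurent monomials have distinct weights |
| No other generators | Shape of these posets, and root strings in every $V(\lambda)$ | Freeness, rank and indecomposability | Evaluation at one point per simple root |
| No relations | Krull dimension | Freeness of the semigroup | The same distinctness of weights |

The polynomiality argument uses only the top two weight spaces of each fundamental module. It needs no factoriality, divisors, dimension count, multiplicity formula or presentation theorem.

The papers [P, Go, AG] work in characteristic zero. In Section 4 we show that Theorem A holds in every characteristic. We also show that the weight description in Theorem B holds for dual Weyl modules, and determine exactly when cyclicity persists.

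The general plan of computing invariants on an open set and then excluding poles is classical; compare Igusa's criterion [PV, §4]. The big cell also appears in the second rank computation of [AG]. The functions $a_j,b_j$ below are, up to scalars, the generalised minors $\Delta_{\varpi_j,\varpi_j}$ and $\Delta_{\varpi_j,s_j\varpi_j}$ of Fomin and Zelevinsky [FZ].

## 2. The algebra of invariants

### Standard facts

Let $x_i\colon k\to U$ parametrise the root subgroup of $\alpha_i$. For $c\in k^r$ put $x(c)=x_1(c_1)\cdots x_r(c_r)$. Let $n_i\in N_G(T)$ represent $s_i$. We use the following textbook facts; see [H2].

* **(S1)** The big cell $U^-TU$ is dense in $G$. The $\varpi_j$ form a basis of the character group of $T$.
* **(S2)** The group $U'$ is generated by the root subgroups of the non-simple positive roots, and $U=\bigcup_c x(c)U'$.
* **(S3)** In a rational $G$-module, an element of the root subgroup of $\beta$ changes a vector of weight $\mu$ by a sum of vectors of weights $\mu+m\beta$, with $m\ge1$. The element $n_i$ maps the $\mu$-weight space onto the $s_i\mu$-weight space.
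* **(S4)** The weights of $V(\varpi_j)$ lie in $\varpi_j-\sum_i\mathbb N\alpha_i$. Its $\varpi_j$-weight space is a line $kv_j$, and this line is its space of $U$-fixed vectors.

We work with
$$R=\{F\in k[G]: F(yg)=F(g)\text{ for all }y\in U^-,\ g\in G\},\qquad A=R^{U'},$$
where $G$ acts by $(hF)(g)=F(gh)$. Choose $n_0\in N_G(T)$ with $n_0Un_0^{-1}=U^-$. Sending $F$ to the function $g\mapsto F(n_0g^{-1})$ is an isomorphism of $G$-algebras $R\cong k[G/U]$. In particular, $A\cong k[G/U]^{U'}$.

### The generators

Since $s_j\varpi_j=\varpi_j-\alpha_j$, the corresponding weight space of $V(\varpi_j)$ is a line $kw_j$. By (S3) and (S4), every positive root subgroup other than $x_j(k)$ fixes $w_j$, and $x_j(c)w_j=w_j+\kappa c\,v_j$ for a constant $\kappa$. (Conjugation by $T$ shows that the coefficient is linear in $c$.) We have $\kappa\neq0$ because $w_j$ is not $U$-fixed. Rescale $w_j$ so that $\kappa=1$. Then $U'$ fixes $v_j$ and $w_j$, and
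$$x(c)v_j=v_j,\qquad x(c)w_j=w_j+c_jv_j\qquad(c\in k^r).\tag{1}$$

Let $\ell_j$ be the linear form on $V(\varpi_j)$ that takes the value $1$ on $v_j$ and kills the other weight spaces. By (S3) and (S4), $\ell_j(ytv)=\varpi_j(t)\ell_j(v)$ for $y\in U^-$ and $t\in T$. Hence the functions
$$a_j(g)=\ell_j(gv_j),\qquad b_j(g)=\ell_j(gw_j)$$
belong to $A$. They are the images of $v_j,w_j$ under the $G$-embedding $V(\varpi_j)\to R$ that sends $v$ to the function $g\mapsto\ell_j(gv)$.

**Theorem 1.** *The algebra $A$ is freely generated by $a_1,b_1,\dots,a_r,b_r$.*

*Proof.* By a *monomial* we mean a rational function $a^pb^q=\prod_j a_j^{p_j}b_j^{q_j}$ on $G$, with $p\in\mathbb Z^r$ and $q\in\mathbb N^r$.

*Step 1: $A$ is spanned by the monomials it contains.* Let $F\in A$. A point of the big cell has the form $g=y\,t\,x(c)\,u'$, with $y\in U^-$, $t\in T$ and $u'\in U'$. By (1),
$$a_j(g)=\varpi_j(t),\qquad b_j(g)=\varpi_j(t)\,c_j,\qquad F(g)=F(t\,x(c)).$$
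The last expression is regular on $T\times k^r$, so it is a polynomial in the $\varpi_j(t)^{\pm1}$ and the $c_j$. By density, $F$ is the same polynomial in the $a_j^{\pm1}$ and the $b_j/a_j$. Thus $A$ lies in the span of the monomials.

Let $(t,t')\in T\times T$ act on functions by $F(g)\mapsto F(tgt')$. The monomial $a^pb^q$ is an eigenvector of weight
$$\Big(\lambda,\ \lambda-\sum_j q_j\alpha_j\Big),\qquad\text{where }\lambda=\sum_j(p_j+q_j)\varpi_j.\tag{2}$$
This weight determines $q$ and $p$. So the monomials are linearly independent, and the $(T\times T)$-stable subspace $A$ is spanned by a subset of them.

*Step 2: a monomial that is regular on $G$ has no negative exponent.* Fix $i$ and put $g_i=n_i\,x(1,\dots,1)$. By (1),
$$a_j(g_i)=\ell_j(n_iv_j),\qquad b_j(g_i)=\ell_j(n_iv_j)+\ell_j(n_iw_j).$$
The form $\ell_j\circ n_i$ is nonzero on the line of weight $s_i\varpi_j$ and kills all other weight spaces. That line is $kv_j$ if $j\ne i$, and $kw_i$ if $j=i$. Therefore $a_i$ vanishes at $g_i$, and none of the other $2r-1$ functions does.

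Suppose that $F=a^pb^q$ is regular and $p_i<0$. Then $a_i^{-p_i}F$ vanishes at $g_i$. But it is a product of integer powers of the other $2r-1$ functions, so it does not vanish there. This is a contradiction.

Hence the monomials with $p,q\in\mathbb N^r$ form a basis of $A$. ∎

**Example.** For $G=SL_n$, the functions $a_j$ and $b_j$ are the minors in rows $1,\dots,j$ and, respectively, columns $1,\dots,j$ and $1,\dots,j-1,j+1$. For $SL_3$, the two points of Step 2 may be taken, modulo $U'$, to be
$$\begin{pmatrix}0&1&1\\-1&-1&0\\0&0&1\end{pmatrix},\qquad \begin{pmatrix}1&1&0\\0&0&1\\0&-1&-1\end{pmatrix}.$$
The values of $(a_1,b_1,a_2,b_2)$ at these points are $(0,1,1,1)$ and $(1,1,0,1)$.

## 3. Theorems A and B

Left translation by $T$ decomposes $R$ into the $G$-submodules
$$R_\lambda=\{F\in R: F(tg)=\lambda(t)F(g)\text{ for all }t\in T,\ g\in G\}.$$
For completeness, we recall why this is the classical decomposition of $k[G/U]$. A $U$-fixed element $F\in R_\lambda$ satisfies $F(ytu)=\lambda(t)F(1)$ on the big cell. So $R_\lambda^U$ is at most one-dimensional and has weight $\lambda$. By complete reducibility, either $R_\lambda=0$, or $\lambda$ is dominant and $R_\lambda\cong V(\lambda)$. For dominant $\lambda=\sum d_i\varpi_i$ the second case holds, because $a^d\in R_\lambda$.

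**Proof of Theorem A.** The unique copy of $V(\varpi_j)$ in $R$ contains $a_j$ and $b_j$, which have weights $\varpi_j$ and $\varpi_j-\alpha_j$. So they are nonzero multiples of $f_j$ and $\tilde f_j$, and Theorem 1 applies. ∎

**Proof of Theorem B.** By Theorem 1 and (2), the space $V(\lambda)^{U'}\cong A\cap R_\lambda$ has the basis
$$M_m=\prod_i a_i^{d_i-m_i}b_i^{m_i}\qquad(0\le m_i\le d_i),\tag{3}$$
and $M_m$ has weight $\lambda-\sum m_i\alpha_i$. This gives the weights, their multiplicities and the dimension.

Put $e_i=dx_i(1)\in\operatorname{Lie}U$. By (1), $e_i$ acts on $A$ as the derivation $a_i\,\partial/\partial b_i$. Writing $\varepsilon_i$ for the $i$-th unit vector, we get
$$e_iM_m=m_i\,M_{m-\varepsilon_i}.$$
Hence $M_d=\prod_i b_i^{d_i}$ generates the whole module. The remaining $M_m$ span a proper submodule, so none of them is cyclic. Since every $T$-eigenvector is a multiple of some $M_m$, this proves uniqueness. ∎

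## 4. Arbitrary characteristic

This section is not needed for Panyushev's theorem. Let $k$ now be algebraically closed of any characteristic. For dominant $\lambda$, the module $R_\lambda$ is the dual Weyl module $H^0(\lambda)$ [J, II.2]. We call a $U$-module *cyclic* if it is spanned by one $U$-orbit. In characteristic zero this agrees with cyclicity over the enveloping algebra of $\operatorname{Lie}U$.

**Theorem 2.** *Theorem 1 holds in every characteristic. For dominant $\lambda=\sum d_i\varpi_i$, the monomials (3) form a weight basis of $H^0(\lambda)^{U'}$. This $U/U'$-module is cyclic if and only if $\binom{d_i}{n}\neq0$ in $k$ for all $i$ and all $0\le n\le d_i$.*

*Proof.* Section 2 used only (S1)–(S4). Facts (S1), (S3) and (S4) are standard in all characteristics. We check (S2), because structure constants can vanish in characteristics 2 and 3.

Let $N$ be the product of the non-simple positive root subgroups. By the commutator relations, $N$ is a closed connected subgroup containing $U'$, and $U=\bigcup_c x(c)N$. The group $U'$ is closed and $T$-stable, so its Lie algebra is a sum of root spaces. To prove $U'=N$, it suffices to show that every non-simple positive root $\gamma$ occurs in this sum.

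Suppose that $\gamma$ does not occur. A nonzero linear form $\xi$ of weight $-\gamma$ on $\operatorname{Lie}U$ then kills $\operatorname{Lie}U'$. Since $U$ acts trivially on $\operatorname{Lie}U/\operatorname{Lie}U'$, the form $\xi$ is $U$-fixed.

For each $i$, the sum of the positive root spaces other than that of $\alpha_i$ is a module for the $SL_2$ attached to $\alpha_i$. The restriction of $\xi$ to this module is nonzero and is fixed by $x_i(k)$. A weight vector in a rational $SL_2$-module that is fixed by the upper unipotent subgroup has nonnegative weight. Hence $(\gamma,\alpha_i)\le0$ for every $i$. As $\gamma$ is a nonnegative combination of the $\alpha_i$, this gives $(\gamma,\gamma)\le0$, which is impossible.

So (S2) holds, and Theorem 1 follows. The basis (3) is obtained from (2) as before.

It remains to decide when $E=H^0(\lambda)^{U'}$ is cyclic. By (1),
$$x(c)M_d=\prod_i(b_i+c_ia_i)^{d_i}=\sum_m\Big(\prod_i\binom{d_i}{m_i}c_i^{d_i-m_i}\Big)M_m .$$
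Since $k$ is infinite, the submodule $E_1$ generated by $M_d$ is spanned by those $M_m$ for which $\prod_i\binom{d_i}{m_i}\ne0$. If none of the binomial coefficients vanishes, then $E=E_1$ is cyclic.

Otherwise $E$ is the sum of two proper submodules, namely $E_1$ and the span of the $M_m$ with $m\ne d$. These lie in distinct maximal submodules. Simple modules of a unipotent group are trivial, so $E$ has a two-dimensional quotient with trivial action. That quotient is not cyclic, so neither is $E$. ∎
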